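\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bz}{\mathbb Z}
\newcommand{\bq}{\mathbb Q}
\newcommand{\br}{\mathbb R}
\newcommand{\bc}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bp}{\mathbb P}
\newcommand{\bg}{\mathbb G}
\newcommand{\co}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\A}{\mathcal A}
\newcommand{\HP}{\mathbf{HP}}
\newcommand{\RC}{\mathbf{RC}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Real components and the Hasse principle]{Real components and the Hasse principle for smooth projective arithmetic schemes}
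\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G12 (primary) 11G35 11E81 14P25}

\begin{abstract}
We show that the Hasse principle can fail for smooth projective schemes over a simply connected ring of integers, for instance that of $\bq(\sqrt{37})$. More generally, it fails over every number field which has a real place and contains $\sqrt D$, where $D\equiv 5 \bmod 8$ is squarefree and $4D$ is the discriminant of a totally real cubic field. The main step is to cut out any union of real components of a smooth projective arithmetic scheme by a quadric bundle which is smooth in every characteristic. Over $\bz$, where the question remains open, this shows that the Hasse principle is equivalent to the existence of an integral point on every real component of every locally soluble smooth projective scheme.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

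In \cite{Abrashkin} and \cite{Fontaine} Abrashkin and Fontaine proved that no nonzero abelian variety over $\bq$ has good reduction at all primes. This answered a question of Shafarevich, and led to the problem of describing all smooth projective schemes over $\bz$, of which \cite{BMP} is a recent account. Poonen asked whether each such scheme has a section. Buzzard observed that the quadric of the lattice $E_8$ is smooth over $\bz$ and has no real point \cite{MO1}. The natural refinement was raised in \cite{MO2}: must a smooth proper scheme over the ring of integers $\co_K$ of a number field have a section if it has points over all completions of $K$?

For suitable $K$ the answer is negative, since a nonzero element in the Tate--Shafarevich group of an abelian scheme over $\co_K$ is a counterexample. The rings closest to $\bz$ are those for which $\Spec(\co_K)$ is simply connected. Over one such ring, that of $\bq(\sqrt5,\sqrt{13})$, Bernasconi, Martin and Patakfalvi describe a curve of genus one without a section \cite[\S 2.3]{BMP}. They infer its existence from the order of the Tate--Shafarevich group predicted by Birch and Swinnerton-Dyer. We have not found an unconditional example over a simply connected ring of integers in the literature.

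Here we give unconditional examples, by a construction which uses no information on Tate--Shafarevich or Mordell--Weil groups. By a \emph{smooth model} over $\co_K$ we mean a smooth projective $\co_K$-scheme with geometrically connected fibres. Consider the following two statements about $K$.

\begin{itemize}
\item[] $\HP(K)$: Every smooth model over $\co_K$ with a $K_v$-point for each place $v$ has a $K$-point.
\smallskip
\item[] $\RC(K)$: Let $\X$ be a smooth model over $\co_K$ with a $K_v$-point for each place $v$, and choose a connected component $U_v$ of $\X(K_v)$ for each real $v$. Then some point of $\X(K)$ lies in all the $U_v$.
\end{itemize}

We call a positive squarefree integer $D\equiv5\bmod 8$ \emph{admissible} if $4D$ is the discriminant of a cubic field. There are infinitely many admissible integers, and $37$, $101$ and $197$ are among them.

\begin{thm}\label{main}
Let $D$ be admissible and let $F$ be a number field which contains $\sqrt D$ and has a real place. Then there is a smooth model $\Y$ over $\co_F$ with the following properties.
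\begin{itemize}
\item[a)] $\Y$ is a smooth quadric bundle over an abelian scheme.
\item[b)] $\Y(F_v)\neq\emptyset$ for every place $v$ of $F$.
\item[c)] $\Y(F')=\emptyset$ for every extension $F'/F$ of odd degree.
\end{itemize}
In particular $\HP(F)$ is false.
\end{thm}

\begin{cor}\label{maincor}
Let $K=\bq(\sqrt D)$ with $D=37$, $101$ or $197$. Then $\Spec(\co_K)$ is simply connected and $\HP(K)$ is false.
\end{cor}

The geometric part of the proof is valid over every number field, and yields the following.

\begin{thm}\label{equiv}
For every number field $K$, the statements $\HP(K)$ and $\RC(K)$ are equivalent.
\end{thm}

Some comments on these results and on their antecedents are in order.

\begin{itemize}
\item[1)] We do not decide $\HP(\bq)$. Our examples need a nonzero abelian scheme, and there is none over $\bz$. What Theorem \ref{equiv} gives over $\bz$ is a reduction: to refute $\HP(\bq)$ it suffices to find a single real component without integral points, on a smooth model which may have many integral points elsewhere. See Corollary \ref{overZ}.

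\item[2)] Theorem \ref{equiv} rests on the fact that signatures of unimodular forms separate real components. This is due to Mah\'e \cite{Mahe} in the affine case and to Houdebine and Mah\'e \cite{HM} for projective varieties over a real closed field. We need a form on a projective scheme over $\bz$ which stays nondegenerate in all characteristics, including $2$, and which is definite on the components to be removed. Proposition \ref{signature} constructs one directly. The use of Clifford modules in this problem goes back to Mah\'e.

\item[3)] Quadric bundles over curves, with an obstruction arising at the real places, were used by Colliot-Th\'el\`ene, P\'al and Skorobogatov \cite{CPS}, without any requirement of good reduction. Brauer classes attached to homomorphisms between torsion subgroups were studied by Skorobogatov and Zarhin \cite{SZ}. The role of places of good reduction in the Brauer--Manin obstruction is analysed in \cite{CS}. The abelian schemes in Theorem \ref{main} are those of Shimura \cite[\S 7.7]{Shimura}.
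\end{itemize}

The paper is arranged as follows. In section \ref{sec:quad} we construct the quadric bundles. In section \ref{sec:hasse} we prove Theorem \ref{equiv}, and we show that $\HP(K)$ fails as soon as a smooth model with a section carries a Brauer class which is not constant at some real place. In section \ref{sec:abelian} we produce such a class on certain modular abelian schemes and deduce Theorem \ref{main} and Corollary \ref{maincor}. For $D=37$ we also give an explicit elliptic curve, so that this case does not depend on modularity. Appendix A contains the lemma on finite flat group schemes which controls the Brauer class at the prime $2$.

\section{Quadratic bundles and real components}\label{sec:quad}

In this section $\X$ is an integral closed subscheme of $\bp^n_\bz$. Every smooth model over a ring of integers admits such an embedding.

\subsection{Notations}
We write $\X(\br)$ for the compact space of all morphisms $\Spec(\br)\to\X$. If $\X$ lies over $\co_K$, this is the disjoint union of the spaces $\X(K_v)$ over the real places $v$.

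A \emph{unimodular bundle} on a scheme is a vector bundle $E$ with a symmetric bilinear form which induces an isomorphism $E\cong E^\vee$. A \emph{Lagrangian} of $E$ is a subsheaf $L$, locally a direct summand, with $L=L^\perp$.

For $N\geq1$ let $H_N=\bigwedge^*\bz^N$, equipped with the form for which the standard basis $(e_I)_{I\subseteq\{1,\dots,N\}}$ is orthonormal. It is positive definite and unimodular of rank $2^N$. Let $\varepsilon_j$ be exterior multiplication by $e_j$ and let $\iota_j$ be its adjoint. One has
\begin{equation}\label{clifford}
\varepsilon_j^2=\iota_j^2=0,\qquad
\varepsilon_i\varepsilon_j=-\varepsilon_j\varepsilon_i,\qquad
\iota_i\iota_j=-\iota_j\iota_i,\qquad
\varepsilon_i\iota_j+\iota_j\varepsilon_i=\delta_{ij}.
\end{equation}

\subsection{Projective schemes without real points}
Let $Z\subseteq\bp^n_\bz$ be a closed subscheme with $Z(\br)=\emptyset$. It need not be reduced or flat over $\bz$.

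\begin{lem}\label{squares}
There are integers $m,N\geq 1$ and sections $a_1,\dots,a_N$ of $\co_Z(m)$ which generate $\co_Z(m)$ and satisfy $a_1^2+\dots+a_N^2=0$.
\end{lem}

\begin{proof}
A commutative ring in which $-1$ is not a sum of squares admits a homomorphism to a real closed field \cite[Thm.~4.3.7]{BCR}. If the ring is finitely generated over $\bz$, it then admits a homomorphism to $\br$, by the Tarski--Seidenberg principle.

Let $S=\bz[x_0,\dots,x_n]/I$ be a homogeneous coordinate ring of $Z$. By the above, $-1$ is a sum of squares in the coordinate ring $S_{(x_i)}$ of each standard affine chart. Clearing denominators, we obtain for $m$ large and $0\le i\le n$ a relation
\[ x_i^{2m}+\sum_j g_{ij}^2=0 \]
in $S$, with $g_{ij}$ homogeneous of degree $m$. Take for the $a_j$ the list of all $x_i^m$ and all $g_{ij}$.
\end{proof}

\begin{lem}\label{lagrangian}
For some $N\geq 1$ the unimodular bundle $H_N\otimes\co_Z$ has a Lagrangian.
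\end{lem}

\begin{proof}
With $a_j$ as in Lemma \ref{squares}, put
\[ \gamma=\sum_{j=1}^N a_j(\varepsilon_j+\iota_j):H_N\otimes\co_Z\to H_N\otimes\co_Z(m),\qquad L=\ker(\gamma).\]
That $L$ is a Lagrangian can be checked locally. So we may trivialize $\co_Z(m)$ and assume that some $a_k$ is a unit. Then $\gamma$ is a self-adjoint endomorphism. Setting $h=a_k^{-1}\varepsilon_k$, the relations (\ref{clifford}) give
\[ \gamma^2=\sum_j a_j^2=0,\qquad \gamma h+h\gamma=1.\]
Hence $\ker(\gamma)=\im(\gamma)$, and this submodule is the image of the idempotent $\gamma h$. So $L$ is a direct summand. Since $\gamma$ is self-adjoint, $L^\perp=\im(\gamma)^\perp=\ker(\gamma)=L$.
\end{proof}

\subsection{Separation of real components by signatures}

\begin{prop}\label{signature}
Let $U\subseteq\X(\br)$ be open and closed. There is a unimodular bundle $E$ on $\X$, of rank $2^N$ for some $N\geq1$, which is negative definite at the points of $U$ and positive definite at the other points of $\X(\br)$.
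\end{prop}

\begin{proof}
We may assume $\X(\br)\neq\emptyset$. The functions $g/(x_0^2+\dots+x_n^2)^d$, with $d\geq0$ and $g$ a real form of degree $2d$, make up an algebra which separates the points of $\bp^n(\br)$. By the Stone--Weierstrass theorem one of them is negative on $U$ and positive on $\X(\br)\setminus U$. Both sets are compact, so we may perturb $g$ to have rational coefficients. Clearing denominators gives an integral form $f$ of degree $2d$ with
\[ f<0 \text{ on } U,\qquad f>0\text{ on }\X(\br)\setminus U.\]
As $\X$ is integral and $f$ does not vanish identically on it, the zero scheme $Z\subset\X$ of $f$ is an effective Cartier divisor. Moreover $Z(\br)=\emptyset$.

Let $L\subset H_N\otimes\co_Z$ be a Lagrangian as in Lemma \ref{lagrangian}. Denote by $b$ the form on $H_N\otimes\co_\X$, and define
\[ E_0=\ker\bigl(H_N\otimes\co_\X\to (H_N\otimes\co_Z)/L\bigr).\]
Since $L$ is isotropic, the restriction of $b$ to $E_0$ takes values in the ideal of $Z$. We therefore have a symmetric form
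\[ f^{-1}b:E_0\otimes E_0\to\co_\X(-2d).\]

We claim that $E_0$ is locally free and that $f^{-1}b$ is perfect. This is clear away from $Z$. Near a point $z\in Z$, trivialize $\co_\X(1)$ and regard $f$ as a function. The rank of $L$ is $r=2^{N-1}$. Choose a local basis $u_1,\dots,u_r,u_1',\dots,u_r'$ of $H_N\otimes\co_\X$ such that the $u_i$ restrict to a basis of $L$. The matrix of $b$ has the shape
\[ \begin{pmatrix} fP&Q\\ Q^t&R\end{pmatrix}.\]
Its determinant is a unit, congruent to $\pm\det(Q)^2$ modulo $f$, so $Q$ is invertible at $z$. Now $E_0$ is free with basis $u_1,\dots,u_r,fu_1',\dots,fu_r'$. In this basis $f^{-1}b$ has the matrix
\[ \begin{pmatrix} P&Q\\ Q^t&fR\end{pmatrix},\]
whose determinant is again congruent to $\pm\det(Q)^2$ modulo $f$. This proves the claim.

Thus $E=E_0(d)$ is a unimodular bundle. A real point $x$ does not lie on $Z$, so the fibre of $E$ at $x$ is isometric to $H_N\otimes\br$ with its form multiplied by the sign of $f(x)$.
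\end{proof}

In particular, every locally constant function $\X(\br)\to\bz$ becomes the signature of a unimodular bundle on $\X$ after multiplication by a suitable power of $2$.

\subsection{The quadric bundle attached to a union of components}

\begin{thm}\label{cut}
Let $\X$ be a smooth model over $\co_K$ and let $U\subseteq\X(\br)$ be open and closed. There is a smooth quadric bundle $p:\Y\to\X$ such that
\begin{itemize}
\item[a)] $\Y$ is a smooth model over $\co_K$,
\item[b)] $p(\Y(\br))=U$,
\item[c)] $\Y(K_v)\to\X(K_v)$ is surjective for every finite or complex place $v$.
\end{itemize}
\end{thm}

\begin{proof}
Let $E$ be as in Proposition \ref{signature}, give $\co_\X$ the form $(x,y)\mapsto xy$, and put
\[ W=(E\perp\co_\X)\otimes_\bz E_8.\]
This is a unimodular bundle, with form $b_W$ say. The lattice $E_8$ is even, so $b_W(w,w)\in2\co_\X$ for every local section $w$. Since $\X$ is flat over $\bz$, the formula $q(w)=\frac12b_W(w,w)$ defines a quadratic form on $W$ with polar form $b_W$.

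Let $\Y$ be the scheme of $q$-isotropic lines in $W$. The polar form of $q$ is nondegenerate at every point of $\X$, including the points of characteristic $2$. Hence $p:\Y\to\X$ is smooth and projective, and its fibres are quadrics of positive dimension. This gives a).

The form $q$ is indefinite at the points of $U$ and positive definite at the other real points, whence b).

Assertion c) is clear for complex $v$. For finite $v$, a point of $\X(K_v)$ extends to the valuation ring $\co_v$, and the pull-back of $\Y$ is a smooth quadric of positive dimension over $\co_v$. It has a point over the residue field by the Chevalley--Warning theorem, and this point lifts by Hensel's lemma.
\end{proof}

\section{The Hasse principle over rings of integers}\label{sec:hasse}

In this section $K$ is an arbitrary number field. We write $\Br(\X)=H^2(\X_{et},\bg_m)$. Recall that $\X(K)=\X(\co_K)$ for a smooth model $\X$, by properness.

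\subsection{Reformulation in terms of real components}

\begin{proof}[Proof of Theorem \ref{equiv}]
Clearly $\RC(K)$ implies $\HP(K)$. Conversely, assume $\HP(K)$ and let $\X$ and the $U_v$ be as in $\RC(K)$. The set $U=\coprod_vU_v$ is open and closed in the manifold $\X(\br)$. Let $p:\Y\to\X$ be given by Theorem \ref{cut}. Then $\Y$ is a smooth model with points over all completions of $K$, so it has a point $y\in\Y(K)$. By Theorem \ref{cut} b), the point $p(y)$ lies in every $U_v$.
\end{proof}

\subsection{Relationship with the Brauer group}
For $\alpha\in\Br(\X)$, the evaluation map $\X(\br)\to\Br(\br)\cong\bz/2\bz$ is locally constant.

\begin{prop}\label{brauer}
Let $\X$ be a smooth model over $\co_K$ with $\X(K)\neq\emptyset$. Suppose that a class $\alpha\in\Br(\X)$ is not constant on $\X(K_{v_0})$ for some real place $v_0$. Then there is a smooth quadric bundle $\Y\to\X$ such that $\Y$ is a smooth model, has points over all completions of $K$, and has no point over any extension of $K$ of odd degree.
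\end{prop}

\begin{proof}
Choose $x_0\in\X(\co_K)$. Subtracting $\alpha(x_0)\in\Br(\co_K)$ from $\alpha$, we may assume $\alpha(x_0)=0$. For real $v$ put
\[ U_v=\begin{cases}\{x\in\X(K_v):\alpha(x)\neq0\}& v=v_0\\ \{x\in\X(K_v):\alpha(x)=0\}&v\neq v_0.\end{cases}\]
These sets are open, closed and nonempty. Let $p:\Y\to\X$ be attached to $U=\coprod_v U_v$ by Theorem \ref{cut}. Then $\Y$ has points over all completions.

Suppose that $K'/K$ has odd degree and that $y\in\Y(K')=\Y(\co_{K'})$. Consider
\[ \beta=\alpha(p(y))\in\Br(\co_{K'}).\]
Its local invariant vanishes at every finite place $w$, because $\Br(\co_w)=0$, and at every complex place. By the choice of $U$, its invariant at a real place $w$ is $\frac12$ if $w\mid v_0$ and $0$ otherwise. The number of real places above $v_0$ is congruent to $[K':K]$ modulo $2$, hence odd. So the invariants of $\beta$ sum to $\frac12$, which contradicts the reciprocity law.
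\end{proof}

\subsection{The case $K=\bq$}

\begin{cor}\label{overZ}
Assume $\HP(\bq)$, and let $\X$ be a smooth model over $\bz$ with $\X(\bF_p)\neq\emptyset$ for all primes $p$. Then
\begin{itemize}
\item[a)] every connected component of $\X(\br)$ contains a point of $\X(\bz)$,
\item[b)] every class in $\Br(\X)$ vanishes at every real point,
\item[c)] every finite \'etale cover of $\X$ splits completely over every real point.
\end{itemize}
\end{cor}

\begin{proof}
We may assume $\X(\br)\neq\emptyset$. Then a) follows from Hensel's lemma and Theorem \ref{equiv}. The conditions in b) and c) depend only on the connected component of the real point. They hold at integral points, since $\Br(\bz)=0$ and $\Spec(\bz)$ is simply connected.
\end{proof}

\section{A Brauer class on abelian schemes}\label{sec:abelian}

In this section $K$ is a number field in which $2$ is unramified, and $G_K$ is its absolute Galois group. We fix an embedding $\overline K\subset\bc$ which induces a real place $v$ of $K$, and we let $c\in G_K$ be complex conjugation. For a character $\psi:G_K\to\bF_4^\times$ we denote by $\bF_4(\psi)$ the corresponding $G_K$-module of order $4$.

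\subsection{Construction of the class}
For an abelian variety $A$ over $K$ write
\[ A(\bc)=(\mathrm{Lie}(A)\otimes_K\bc)/\Lambda,\qquad \Lambda^-=\{t\in\Lambda:c(t)=-t\}.\]

\begin{defn}
A \emph{cubic quotient} of $A[2]$ is a surjection of $G_K$-modules $\pi:A[2](\overline K)\to\bF_4(\psi)$ such that
\begin{itemize}
\item[i)] $\psi$ is ramified at every prime of $K$ above $2$,
\item[ii)] $\pi(t/2)\neq0$ for some $t\in\Lambda^-$.
\end{itemize}
\end{defn}

\begin{prop}\label{class}
Let $\A$ be an abelian scheme over $\co_K$ with generic fibre $A$, and suppose that $A[2]$ has a cubic quotient. Then there is a class $\alpha\in\Br(\A)$ which is not constant on $\A(K_v)$.
\end{prop}

\begin{proof}
Let $\mathcal N\subset\A[2]$ be the schematic closure of $\ker(\pi)$, and put $M=\A[2]/\mathcal N$. This is a finite flat commutative group scheme over $\co_K$ with generic fibre $\bF_4(\psi)$. The isogeny $\A/\mathcal N\to\A$ induced by multiplication by $2$ is an $M$-torsor. Let
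\[ \xi\in H^1(\A_{fppf},M)\]
be its class.

Fix $\omega\in\bF_4\setminus\bF_2$ and consider the pairing
\[ B:\bF_4(\psi)\times\bF_4(\psi)\to\{\pm1\},\qquad B(x,y)=(-1)^{\Tr(\omega xy^2)},\]
where $\Tr$ is the trace to $\bF_2$. It is biadditive and perfect, and it is $G_K$-invariant because $\psi^3=1$. Since $\Tr(\omega)=1$, and $x^3=1$ for $x\neq0$, we have
\begin{equation}\label{anisotropic}
B(x,x)=-1\quad\text{for all }x\neq0.
\end{equation}
The pairing identifies the generic fibre of $M$ with that of its Cartier dual $M^D$. By condition i) and Lemma \ref{prolong}, this identification extends to an isomorphism $\varphi:M\to M^D$ over $\co_K$. We define
\[ \alpha=\xi\cup\varphi_*\xi\in H^2(\A_{fppf},\bg_m)=\Br(\A).\]

It remains to evaluate $\alpha$ at a point $P\in A(K_v)$. As $\psi$ has odd order, $c$ acts trivially on $\bF_4(\psi)$. Hence $\xi(P)$ is a homomorphism $\{1,c\}\to\bF_4$. Its value at $c$ is
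\[ x_P=\pi(c(Q)-Q),\qquad\text{where } Q\in A(\bc),\ 2Q=P.\]
The class $\alpha(P)$ is represented by the normalized $2$-cocycle with value $B(x_P,x_P)$ at $(c,c)$. The value $-1$ gives the Hamilton quaternions. So (\ref{anisotropic}) shows that $\alpha(P)\neq0$ if and only if $x_P\neq0$.

For $P=0$ we have $x_P=0$. Now let $t$ be as in condition ii) and take $P=t/2$. This point is real, since $c(t/2)=-t/2\equiv t/2\bmod\Lambda$. With $Q=t/4$ we find $c(Q)-Q=-t/2$, so $x_P=\pi(t/2)\neq0$.
\end{proof}

\subsection{Modular abelian varieties}
We use the following three results. In the first two, $\bar\rho:G_\bq\to\GL_2(\overline\bF_2)$ is a continuous irreducible representation, and $N$ is the prime-to-$2$ part of its Artin conductor. The usual oddness condition is empty in characteristic $2$.

\begin{itemize}
\item[(M1)] If $\bar\rho$ has Serre weight $2$, it arises from an eigenform in $S_2(\Gamma_1(N))$. This is due to Khare and Wintenberger \cite[Thm.~1.2]{KW}.
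\item[(M2)] Suppose that $\bar\rho$ arises from an eigenform in $S_2(N,\epsilon)$ and is not induced from $\bq(\sqrt{-1})$. Then it arises from an eigenform in $S_2(N,\epsilon')$ for every even Dirichlet character $\epsilon'$ modulo $N$ with the same reduction as $\epsilon$. This is Carayol's lemma; see \cite{Carayol89} and \cite[Prop.~1.10]{Edixhoven}.
\item[(M3)] Let $g$ be a newform of weight $2$ whose character $\chi$ has conductor equal to the level. If $p$ divides the level and $\lambda\nmid p$, then inertia at $p$ acts on the $\lambda$-adic representation of $g$ as $1\oplus\chi$. This is a case of local-global compatibility \cite{Carayol86}.
\end{itemize}

\begin{prop}\label{modular}
Let $D$ be admissible and $K=\bq(\sqrt D)$. There is an abelian scheme $\A$ over $\co_K$ whose generic fibre $A$ is such that $A[2]$ has a cubic quotient.
\end{prop}

\begin{proof}
Let $L$ be the Galois closure of a cubic field of discriminant $4D$. Then $L/\bq$ has group $S_3$, and $L/K$ is cyclic cubic. If $\mathfrak f$ is the conductor of $L/K$, the conductor-discriminant formula gives $4D=D\cdot N_{K/\bq}\mathfrak f$. The prime $2$ is inert in $K$, so $\mathfrak f=(2)$.

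Let $V=\bF_2^2$ be the representation of $G_\bq$ obtained from $S_3\cong\GL_2(\bF_2)$. It is absolutely irreducible, and $K$ is the only quadratic field from which $V\otimes\overline\bF_2$ is induced. Its restriction to $G_K$ is $\bF_4(\psi)$, where $\psi$ cuts out $L/K$ and is therefore ramified at $2$.

At a prime $p\mid D$ the inertia group acts on $V$ tamely, through a transposition, and fixes a line. The other odd primes are unramified. So the conductor of $V$ is $D$. Inertia at $2$ acts through a group of order $3$, that is, through the two fundamental characters of level $2$. So the Serre weight is $2$.

By (M1), $V$ arises from an eigenform of weight $2$ and level $D$. The character of this form has trivial reduction, because $\det V=1$. The quadratic character $\chi$ of $K$ is even, has conductor $D$, and also has trivial reduction. By (M2), $V$ arises from an eigenform $g\in S_2(D,\chi)$, which is new since $\chi$ is primitive.

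Let $R$ be the ring of integers of the coefficient field of $g$, and let $\lambda\mid2$ be a prime of $R$ at which $g$ gives rise to $V$. Let $A_g/\bq$ be the abelian variety attached to $g$, chosen in its isogeny class so that $R$ acts on it. Put $A=A_g\otimes K$. It has good reduction at the primes not dividing $D$. Since $\chi$ is trivial on $G_K$, (M3) shows that the Tate module $T_2A$ is unramified at the primes of $K$ dividing $D$. By the criterion of N\'eron, Ogg and Shafarevich, $A$ extends to an abelian scheme $\A$ over $\co_K$.

The direct summand $T_\lambda$ of $T_2A$ is free of rank $2$ over $R_\lambda$. As $V$ is absolutely irreducible,
\[ T_\lambda/\lambda T_\lambda\cong V\otimes_{\bF_2}R/\lambda.\]
Complex conjugation has determinant $-1$ on $T_\lambda$, so its $(-1)$-eigenspace is a saturated submodule of rank one. A generator $t_0$ of this submodule has nonzero image $\bar t_0$ in $V\otimes R/\lambda$. Choose an $\bF_2$-linear form $\ell:R/\lambda\to\bF_2$ with $(1\otimes\ell)(\bar t_0)\neq0$. The composite
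\[ T_2A\to T_\lambda/\lambda T_\lambda\xrightarrow{1\otimes\ell}V\]
is Galois equivariant and nonzero, hence surjective. It factors through a map $\pi:A[2](\overline K)\to\bF_4(\psi)$. The $(-1)$-eigenspace of $c$ on $T_2A=\Lambda\otimes\bz_2$ is $\Lambda^-\otimes\bz_2$, and it contains $t_0$. So the composite does not vanish on $\Lambda^-$, and $\pi$ is a cubic quotient.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K=\bq(\sqrt D)$. Propositions \ref{modular} and \ref{class} give an abelian scheme $\A$ over $\co_K$ and a class $\alpha\in\Br(\A)$ which is not constant on $\A(K_v)$. Let $v_0$ be a real place of $F$. For one of the two embeddings $K\to F$, the place $v_0$ lies above $v$. With this embedding $F_{v_0}=K_v$, so the pull-back of $\alpha$ to $\X=\A\otimes_{\co_K}\co_F$ is not constant on $\X(F_{v_0})$. Since $\X$ has the zero section, Proposition \ref{brauer} applies.
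\end{proof}

\begin{cor}
Let $F$ be a number field and $D$ an admissible integer. Suppose that some finite extension $F'/F$, unramified at all finite places, contains $\sqrt D$ and has a real place. Then $\HP(F)$ is false. This applies to every real quadratic field whose discriminant is divisible by $37$.
\end{cor}

\begin{proof}
Let $\Y$ over $\co_{F'}$ be given by Theorem \ref{main}. Since $\co_{F'}$ is finite \'etale over $\co_F$, the Weil restriction of $\Y$ is a smooth model over $\co_F$. Its set of $F$-points is $\Y(F')=\emptyset$, and its set of $F_u$-points is $\prod_{w\mid u}\Y(F'_w)\neq\emptyset$ for each place $u$. For the last assertion take $F'=F(\sqrt{37})$, which is unramified over $F$ by genus theory.
\end{proof}

\subsection{Examples}

\subsubsection{Admissible integers}
If a monic cubic polynomial is Eisenstein at $2$ and has discriminant $4D$ with $D$ odd and squarefree, it defines a field of discriminant $4D$. The polynomials
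\[ x^3-4x+2,\qquad x^3+2x^2-4x-6,\qquad x^3+2x^2-6x-10\]
have discriminants $148$, $404$ and $788$. So $37$, $101$ and $197$ are admissible. More generally, $x^3-4mx+2$ has discriminant $4D_m$ with
\[ D_m=64m^3-27=(4m-3)(16m^2+12m+9).\]
Both factors have degree at most two, and $D_1=37$ excludes a fixed square divisor. The elementary squarefree sieve therefore shows that $D_m$ is admissible for infinitely many $m\geq1$.

\subsubsection{Simply connected rings}

\begin{proof}[Proof of Corollary \ref{maincor}]
By Theorem \ref{main}, only simple connectedness remains to be shown. A finite Galois extension $K'/K$ which is unramified at all finite places has root discriminant $\sqrt D<15$. The unconditional bounds of Odlyzko and Poitou \cite{Poitou} show that a number field of degree at least $120$ has root discriminant greater than $15$. So $[K':K]<60$, and $K'/K$ is solvable. The three fields have class number one and a unit of norm $-1$, namely $6+\sqrt{37}$, $10+\sqrt{101}$ and $14+\sqrt{197}$. Their narrow class number is therefore one, and $K'=K$.
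\end{proof}

\subsubsection{The field $\bq(\sqrt{37})$}
In this case Proposition \ref{modular} can be checked by hand. Put $\eta=6+\sqrt{37}$, so that $\eta^2=12\eta+1$, and consider Shimura's elliptic curve (see \cite{Kagawa})
\[ A:\quad y^2-\eta y=x^3+a_2x^2+a_4x,\qquad a_2=\frac{3\eta+1}2,\quad a_4=\frac{11\eta+1}2.\]
Its coefficients are integral, and its invariants are
\[ c_4=16\eta^2,\qquad c_6=-8\sqrt{37}\,\eta^3,\qquad\Delta=\eta^6.\]
Since $\Delta$ is a unit, $A$ extends to an abelian scheme over $\co_K$.

The $2$-division polynomial is $4x^3+4a_2x^2+4a_4x+\eta^2$. Its roots have $2$-adic valuation $-\frac23$, so it is irreducible and its splitting field is ramified at $2$. Since $\Delta$ is a square, this field is cyclic cubic over $K$. Thus $A[2](\overline K)\cong\bF_4(\psi)$ with $\psi$ ramified at $2$. This isomorphism is a cubic quotient, because a generator of $\Lambda^-$ is not divisible by $2$ in $\Lambda$.

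So over $\bz[\frac{1+\sqrt{37}}2]$ the Hasse principle already fails for a smooth quadric bundle over an elliptic curve.

\section{Appendix A: Prolongations of $\bF_4(\psi)$}

The following lemma is a case of Raynaud's results on the uniqueness of prolongations \cite[\S 3.3]{Raynaud}. We include the argument because the usual hypothesis $e<p-1$ fails for $p=2$.

\begin{lem}\label{prolong}
Let $K$ be a number field in which $2$ is unramified, and let $\psi:G_K\to\bF_4^\times$ be ramified at every prime above $2$. Let $M$ and $M'$ be finite flat commutative group schemes over $\co_K$ whose generic fibres are isomorphic to $\bF_4(\psi)$. Then every isomorphism $M_K\cong M'_K$ extends to an isomorphism $M\cong M'$.
\end{lem}

\begin{proof}
Identify the generic fibres by the given isomorphism. The coordinate rings of $M$ and $M'$ are then two orders in one \'etale $K$-algebra, and we must show that they coincide. This can be checked over the strict henselization $S$ of $\co_K$ at each prime. At an odd prime both orders are \'etale, hence maximal. So assume that the prime lies above $2$. Then $2$ is a uniformizer of $S$.

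The generic fibre has a maximal and a minimal prolongation over $S$ \cite[Cor.~2.2.3]{Raynaud}, and it suffices to show that these two agree. Let $G$ be either of them. Every automorphism of the generic fibre extends to $G$, so $G$ is a scheme of $\bF_4$-vector spaces of order $4$. By \cite[Prop.~1.2.2, Cor.~1.5.1]{Raynaud} its coordinate ring is
\[ S[X_0,X_1]/(X_0^2-\delta_0X_1,\ X_1^2-\delta_1X_0),\]
where $\delta_0$ and $\delta_1$ divide $2$. The Cartier dual of $G$ is given by equations of the same kind, with $\delta_i$ replaced by a unit multiple of $2/\delta_i$.

If both $\delta_i$ are units, $G$ is \'etale. If neither is a unit, its dual is \'etale. In both cases inertia would act trivially on $\bF_4(\psi)$, since it acts trivially on $\mu_2(\overline K)$. This contradicts our assumption, so $\delta_0\delta_1$ is a uniformizer.

The Jacobian determinant $4X_0X_1-\delta_0\delta_1$ of the two equations is then $2$ times a unit. Its norm, which generates the discriminant of $G$, is $2^4$ times a unit. The maximal and the minimal prolongation thus correspond to nested orders with the same discriminant, and so they are equal.
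\end{proof}

\end{document}
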